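\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Sp}{\mathbb S}
\newcommand{\W}{\mathcal W}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\Q}{\mathcal Q}
\newcommand{\db}{\bar\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SO}{\mathrm{SO}(3)}

\title{Higher min-max values of the Willmore energy on immersed spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The space of immersed spheres in $\R^3$ has nontrivial topology in infinitely many degrees, and Rivi\`ere asked about the resulting min-max values of the Willmore energy. Using a multiplicity inequality along an energy-decreasing deformation, we prove that these values are unbounded and that their maximal growth in the degree is linear. For every prime power $q$, the value of a distinguished cohomology class of degree $2q-1$ lies between $4\pi q$ and $4\pi(q+1)$, and it equals $4\pi(q+1)$ among spheres with a simple marked point.
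\end{abstract}
\maketitle

\section{Introduction}

The Willmore energy of an immersion $f\colon\Sp^2\to\R^3$ with mean curvature $H=\kappa_1+\kappa_2$ and area measure $\mu$ is
\[
\W(f):=\frac14\int_{\Sp^2}H^2\dd\mu .
\]
Its minimum $4\pi$ is attained by round spheres. Bryant \cite{Bry} showed that all other critical points are inverted minimal surfaces, with energy in $4\pi\mathbb N$. A bound on the energy restricts the shape of a surface: by the inequality of Li and Yau \cite{LY}, a point with $m$ preimages forces
\begin{equation}\label{eq:LY}
4\pi m\le\W(f).
\end{equation}
This paper shows how such a bound restricts the topology of a whole \emph{family} of surfaces.

\subsection{The min-max problem for immersed spheres}
Let $\I$ be the space of smooth immersions of $\Sp^2=\C\cup\{\infty\}$ into $\R^3$. By the Smale--Hirsch theorem \cite{Sma,Hir}, there is a weak homotopy equivalence
\begin{equation}\label{eq:smale}
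(R,s)\colon\I\to\SO\times\Omega^2\Sp^3,
\end{equation}
where $\Omega^2\Sp^3$ is the space of based maps $\Sp^2\to\Sp^3$. The first factor accounts for rotations, which cost no energy. The essential part of a class $\alpha\in\pi_k(\I)$ is therefore $\bar\alpha:=s_*\alpha\in\pi_{k+2}(\Sp^3)$. The min-max value of $\alpha$ is
\[
\omega(\alpha):=\inf\Big\{\max_{\kappa\in\Sp^k}\W(f_\kappa)\ \Big|\ f\colon\Sp^k\to\I\text{ is freely homotopic to }\alpha\Big\}.
\]
Rivi\`ere \cite{Riv} proved that such a value is a sum of energies of possibly branched Willmore spheres, minus a multiple of $4\pi$. He posed the problem of studying these min-max values for arbitrary $k$, and of exploring the topology of $\I$ through $\W$, see Open Problems 6 and 7 in \cite{Riv}. To our knowledge, it has not been known whether the numbers $\omega(\alpha)$ are bounded.

\subsection{Main results}
The following theorem determines their order of growth.

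\begin{theorem}\label{thm:homotopy}
Let $k\ge1$, $\alpha\in\pi_k(\I)$, and let $p$ be an odd prime.
\begin{enumerate}
\item[(i)] We have $\omega(\alpha)\le4\pi(2k+1)$.
\item[(ii)] If $\bar\alpha$ has finite order divisible by $p$, then $\omega(\alpha)\ge4\pi(p-1)$.
\item[(iii)] If $k=2p-2$ and $\bar\alpha$ has order $p$, then
\[
2\pi k\le\omega(\alpha)\le4\pi(k+3).
\]
\end{enumerate}
\end{theorem}

Classes as in (iii) exist for every odd prime \cite{Ser}. Thus no sublevel set of $\W$ carries all homotopy groups of $\I$, and the linear order in (i) is optimal.

For cohomology classes we also find the sharp constant. Let $q\ge2$ be a power of a prime $p$. Let $\sigma_q\in H^{2q-1}(\Omega^2\Sp^3;\F_p)$ be the cohomology suspension of a generator of $H^{2q}(\Omega\Sp^3;\F_p)\cong\F_p$. A \emph{family} is a continuous map on a compact polyhedron $K$. Set
\[
\omega(\sigma_q):=\inf\Big\{\max_{\kappa\in K}\W(f_\kappa)\ \Big|\ f\colon K\to\I\text{ is a family with }(s\circ f)^*\sigma_q\ne0\Big\}.
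\]
Define $\omega^*(\sigma_q)$ in the same way using the open set
\[
\I^*:=\{f\in\I\mid f(z)\ne f(\infty)\text{ for all }z\in\C\}.
\]
Inversion at $f(\infty)$ turns the elements of $\I^*$ into complete surfaces with a single planar end.

\begin{theorem}\label{thm:cohomology}
For every prime power $q\ge2$,
\[
4\pi q\le\omega(\sigma_q)\le\omega^*(\sigma_q)=4\pi(q+1).
\]
\end{theorem}

In terms of the degree $k=2q-1$, this reads $\omega(\sigma_q)=2\pi k+O(1)$. Rivi\`ere also asked how Morse indices depend on $k$. A nonround Willmore sphere of energy $4\pi m$ has index $m-3$ by \cite{HKM}. So if an immersed Willmore sphere lies at the level $\omega(\sigma_q)$, then its index is $q-3$ or $q-2$, about half the number of parameters.

Two gaps remain. We do not locate $\omega(\sigma_q)$ within its interval of length $4\pi$, and the bounds in Theorem~\ref{thm:homotopy}(iii) differ asymptotically by a factor of two.

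All lower bounds come from one structural result. The loop space $\Omega\Sp^3$ is homotopy equivalent to a complex $J$ with one cell in each even dimension \cite{Jam}. Denote its $2N$-skeleton by $J_N$. A map $K\to\Omega^2\Sp^3$ has an \emph{adjoint} $SK\to\Omega\Sp^3\simeq J$, defined on the suspension of $K$.

\begin{theorem}\label{thm:factor}
Let $N\in\mathbb N_0$ and let $f\colon K\to\I$ be a family. Suppose that
\[
\max_K\W(f)<4\pi(N+1),\qquad\text{or that}\qquad f(K)\subset\I^*\ \text{ and }\ \max_K\W(f)<4\pi(N+2).
\]
Then the adjoint of $s\circ f$ is homotopic to a map into $J_N$.
\end{theorem}

\subsection{Relation to previous works}
Earlier results on the sublevel sets of $\W$ concern low energies or one-parameter families. Up to $8\pi$, the Willmore flow deforms every sphere into a round one \cite{KS}. Every sphere eversion has a quadruple point \cite{MB}, and so reaches $16\pi$ by \eqref{eq:LY}. M\"ader-Baumdicker and Seidel \cite{MBS} determined the path components of the sublevel sets up to $12\pi$. They point out that their use of multiple points cannot reach levels above $16\pi$. Theorem~\ref{thm:factor} applies at every level and with any number of parameters.

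Our strategy has a parallel in the work of Rupp, Scharrer, and Schlierf \cite{RSS} on the Canham--Helfrich flow. There, a version of \eqref{eq:LY} that tolerates a spontaneous curvature \cite{RS} is applied along an energy-decreasing evolution, so that an explicit threshold for the initial energy controls all later degenerations. Our argument has a similar outline, with a different evolution and a different notion of multiplicity.

The spinor description of spheres is taken from \cite{Tai}. The multiplicity inequality in Lemma~\ref{lem:mult} is a variant of the simplest case of the Pl\"ucker estimate in \cite{FLPP}. The cell structure in Section~\ref{sec:top} is known from linear systems theory \cite{Hel} and is closely related to Mitchell's filtration of loop groups \cite{Mit}. The upper bounds rely on \cite{Seg,CCMM,CLM} and on the Schubert calculus of \cite{EH}. Enneper surfaces as bubbles at branch points appear in \cite{Mar}.

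\subsection{New challenges and strategy of the proofs}
First, an energy-decreasing deformation must exist at arbitrarily high energy and depend continuously on the surface. A conformal immersion is described by a spinor solving a linear Dirac equation, whose potential is the mean curvature. One would like to scale this potential to zero, but the kernel of the operator jumps on the way. In Section~\ref{sec:def}, we perturb the spinor so that it solves an equation with a small \emph{imaginary spontaneous curvature}. The scaled equations are then uniquely solvable. This step uses that the coordinate differentials of a surface are closed.

Second, the deformed spinors do degenerate: they acquire zeros. The multiplicity inequality of Section~\ref{sec:mult} bounds their number by $N$.

Third, this count has to be converted into topology, although zeros may collide. In Section~\ref{sec:top}, we regard each spinor as a section of a holomorphic bundle of degree $N$. The bound on the zeros shows that these bundles come from a space of homotopy dimension $2N$.

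The competitors are built in Section~\ref{sec:upper} from branched covers of the round sphere. The covers of optimal degree cannot be expected to depend on their branch points in a single-valued way. It suffices that their number is prime to $p$.

\section{Geometric preliminaries}

\subsection{Basic definitions}
Write $z=x+iy$, $\db=\frac12(\partial_x+i\partial_y)$, $\partial=\frac12(\partial_x-i\partial_y)$, and
\[
\varrho(z):=(1+|z|^2)^{-1}.
\]
For an immersion $f$ with unit normal $\nu$ and $z\in\C$, let $\Phi_f(z)\in\SO$ be the orthogonal factor in the polar decomposition of $(f_x,f_y,\nu)$. Let $f_0$ be the round sphere specified below. For $f\in\I$, the map $\Phi_f\Phi_{f_0}^{-1}$ is independent of the conformal coordinate, so it has a value $R(f)$ at $\infty$. Define
\[
s(f):=\Phi_{f_0}^{-1}R(f)^{-1}\Phi_f\in\Omega^2\SO=\Omega^2\Sp^3 .
\]
Conjugation by a fixed map $\C\to\SO$ is homotopic to the identity of $\Omega^2\SO$. Hence \eqref{eq:smale} is the usual Smale--Hirsch equivalence. The map $s$ is invariant under translations, rotations, and dilations of $\R^3$. If $f=f'$ near $\infty$, then
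\begin{equation}\label{eq:cocycle}
s(f)=s(f')\,\Phi_{f'}^{-1}\Phi_f .
\end{equation}
Pointwise multiplication and inversion in $\Omega^2\Sp^3$ are homotopic to concatenation and reversal of loops.

\subsection{The spinor representation}
Identify $\R^3$ with the imaginary quaternions, spanned by $i,\mathbf j,\mathbf k$, and identify $(\psi_1,\psi_2)\in\C^2$ with $\psi_1+\psi_2\mathbf j$. A conformal immersion $f$ of $\C$ has a nowhere vanishing spinor $\psi$, unique up to sign, with
\begin{equation}\label{eq:weier}
\mathrm df=\bar\psi\,\mathbf k\,\mathrm dz\,\psi=-2i\operatorname{Re}(\psi_1\psi_2\,\mathrm dz)+(\bar\psi_1^2\,\mathrm d\bar z-\psi_2^2\,\mathrm dz)\,\mathbf k .
\end{equation}
This form is closed if and only if
\begin{equation}\label{eq:dirac}
\db\psi_1=U\bar\psi_2,\qquad\db\psi_2=-U\bar\psi_1
\end{equation}
for a real function $U$, and then $|U|=\frac14|H||\psi|^2$ and $\mathrm d\mu=|\psi|^4\dd x\dd y$, see \cite{Tai}. For $\varphi\colon\C\to\C^2$ put
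\[
\E(\varphi):=4\int_{\{\varphi\neq0\}}\frac{|\db\varphi|^2}{|\varphi|^2}\dd x\dd y .
\]
Then \eqref{eq:dirac} gives
\begin{equation}\label{eq:real}
\E(\psi)=\W(f),\qquad\im\db(\psi_1\psi_2)=0 .
\end{equation}

If $f\in\I$ is conformal, then $z\psi$ is smooth and nonzero at $\infty$. We call $f$ \emph{normalized} if $f(\infty)=0$ and $(z\psi)(\infty)=(0,1)$. The sphere $f_0$ is the normalized immersion with spinor $\psi_0=\varrho\,(1,\bar z)$.

Any family in $\I$ becomes conformal after reparametrization by a family of diffeomorphisms fixing $0,1,\infty$. Scaling the Beltrami coefficients deforms these diffeomorphisms to the identity \cite{EE}. Rotations and dilations multiply $\psi$ on the right by a constant. Hence every family can be normalized without changing its energy, the homotopy class of $s\circ f$, or the property of lying in $\I^*$.

\subsection{Results from topology}
We use the following three results.

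\smallskip\noindent\textbf{(T1)} \cite{Jam,Ser}. The homology of $J$ is a polynomial ring $\Z[u]$ with $\deg u=2$, and its cohomology is a divided power algebra. The groups $\pi_m(\Sp^3)$ are finite for $m>3$. For an odd prime $p$, they have no $p$-torsion if $m<2p$, and their $p$-primary part is $\Z/p$ if $m=2p$.

\smallskip\noindent\textbf{(T2)} \cite{Seg,CCMM}. Let $\Rat_n$ be the space of coprime pairs of complex polynomials $(P,Q)$ with $P$ monic of degree $n$ and $\deg Q<n$. The map $(P,Q)\mapsto Q/P$ into the space $\Omega_n^2\Sp^2$ of based maps of degree $n$ is surjective on $\pi_k$ for $k\le n$. The resultant $\Rat_n\to\C\setminus\{0\}$ is an isomorphism on $\pi_1$. For an odd prime $p$, the map $\Rat_p\to\Omega^2_p\Sp^2$ is an isomorphism on $H_m(\,\cdot\,;\F_p)$ for $m\le2p-2$. These groups vanish for $2\le m\le2p-3$ and equal $\F_p$ for $m=2p-2$.

\smallskip\noindent\textbf{(T3)} \cite[Part III]{CLM}. Let $T_q$ be the space of unordered $q$-tuples of distinct points of $\C$, each with a label in $\Sp^1$. Let $\lambda\colon\Sp^1\to\Omega^2\Sp^3$ generate $\pi_1$. Define $\Theta\colon T_q\to\Omega^2\Sp^3$ by inserting $\lambda(b)$ into a small disk about each point with label $b$. If $q=p^l$, the $l$-fold iterate of the top homology operation on $[\lambda]$ lies in $\Theta_*H_{2q-1}(T_q;\F_p)$ and suspends to a nonzero multiple of $u^q$. In particular,
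\[
\Theta^*\sigma_q\ne0 .
\]

\section{A multiplicity inequality}\label{sec:mult}

Recall the similarity principle. If $\Gamma$ is a bounded $2\times2$ matrix function, then on each sufficiently small disk a Neumann series gives a solution $G\in W^{1,4}$ of
\begin{equation}\label{eq:frame}
\db G=\Gamma G
\end{equation}
with values in $\mathrm{GL}_2(\C)$. It depends continuously on $\Gamma\in L^4$. Moreover, $\db\varphi=\Gamma\varphi$ holds if and only if $G^{-1}\varphi$ is holomorphic. Thus $\db-\Gamma$ defines a holomorphic structure with local frames $G$.

\begin{lemma}\label{lem:mult}
Let $\varphi\in W^{1,4}(\Sp^2;\C^2)$ satisfy $\varphi(\infty)\ne0$ and $|\db\varphi|\le C\varrho|\varphi|$ on $\C$. Then $\varphi$ has finitely many zeros, each of finite order, and their number $m$, counted with multiplicity, satisfies
\[
4\pi m\le\E(\varphi).
\]
\end{lemma}

\begin{proof}
Put $\Gamma:=(\db\varphi)\varphi^*/|\varphi|^2$, with $\Gamma:=0$ where $\varphi=0$. Locally in $\C$ we have $\varphi=Gh$ with $h$ holomorphic. Since $\varphi\neq0$ near $\infty$, the zeros are finite in number and of finite order.

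The map $w:=\varphi_2/\varphi_1$ therefore extends to a $W^{1,4}$-map $\Sp^2\to\mathbb{CP}^1$. The pullback of the tautological bundle has the section $\varphi$ with $m$ zeros, so $\deg w=-m$. Consequently,
\[
\pi m=\int_\C\frac{|\db w|^2-|\partial w|^2}{(1+|w|^2)^2}\dd x\dd y\le\int_\C\frac{|\varphi_1\db\varphi_2-\varphi_2\db\varphi_1|^2}{|\varphi|^4}\dd x\dd y\le\frac14\E(\varphi).\qedhere
\]
\end{proof}

\section{Construction of an energy-decreasing deformation}\label{sec:def}

\subsection{Dissipative spinors}

\begin{definition}
A continuous map $\varphi\colon K\times\Sp^2\to\C^2\setminus\{0\}$ is a \emph{dissipative family} if $\varphi(\cdot,\infty)=(1,0)$, if its first derivatives in $z$ are continuous on $K\times\C$, and if for some $C$
\begin{equation}\label{eq:diss}
|\db\varphi|\le C\varrho|\varphi|,\qquad\im\db(\varphi_1\varphi_2)>0\qquad\text{on }K\times\C .
\end{equation}
We write $[\varphi]\colon K\to\Omega^2\Sp^3$ for the map given by $\varphi/|\varphi|$.
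\end{definition}

Right multiplication by $c\in\C\setminus\{0\}$ sends $(\varphi_1,\varphi_2)$ to $(c\varphi_1,\bar c\varphi_2)$. It preserves \eqref{eq:diss} and $\E$. So any constant value in $(\C\setminus\{0\})\times\{0\}$ at $\infty$ can be normalized to $(1,0)$.

\begin{lemma}\label{lem:open}
Let $f\colon K\to\I$ be a family and $\delta>0$. There is a dissipative family $\varphi$ with $[\varphi]\simeq(s\circ f)^{-1}$ and
\[
\E(\varphi_\kappa)\le\W(f_\kappa)+\delta\qquad\text{for all }\kappa\in K.
\]
If $f(K)\subset\I^*$, one can achieve $\E(\varphi_\kappa)\le\W(f_\kappa)-4\pi+\delta$.
\end{lemma}

\begin{proof}
Assume that $f$ is normalized, with spinor $\psi$. All estimates below are uniform on $K$. By \eqref{eq:weier}, $s(f)$ is represented by the quaternionic function $\psi_0\psi^{-1}$, up to conjugation by a constant. Set
\[
\theta:=i\bar z\varrho,\qquad\text{so that}\qquad\db\theta=i\varrho^2 .
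\]

\textbf{General case.} We have $C^{-1}\varrho\le|\psi|^2\le C\varrho$ and $|U|\le C\varrho$. Choose $r_0\ge1$ with $|z\psi_2|\ge\frac12$ for $|z|\ge r_0$, and a real function $\eta\in C_c^\infty(\C)$ with $\eta=1$ for $|z|\le r_0$. Define
\[
\xi:=\theta\Big(\eta\,\frac{(\bar\psi_2,\bar\psi_1)}{|\psi|^2}+(1-\eta)\Big(\frac1{\psi_2},0\Big)\Big),\qquad\psi^\varepsilon:=\psi+\varepsilon\xi .
\]
Then $\psi_2\xi_1+\psi_1\xi_2=\theta$, and $\xi_1\xi_2$ has compact support. By \eqref{eq:real}, for small $\varepsilon>0$,
\begin{equation}\label{eq:positive}
\im\db(\psi^\varepsilon_1\psi^\varepsilon_2)=\varepsilon\varrho^2+\varepsilon^2\im\db(\xi_1\xi_2)>0 .
\end{equation}

Near $\infty$ we have $\xi=(z\theta/(z\psi_2),0)$. Thus $\xi$ is smooth on $\Sp^2$ with $\xi(\infty)=(i,0)$, and $|\db\xi|\le C\varrho$. Outside the support of $\eta$, we have $|\psi^\varepsilon|\ge|\psi_2|\ge c|\psi|$ and $|\psi^\varepsilon|\ge c\varepsilon-|\psi|$. On the support of $\eta$, the function $|\psi|$ is bounded below. Hence, for small $\varepsilon$ and a smaller $c>0$,
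\begin{equation}\label{eq:lower}
|\psi^\varepsilon|\ge c(|\psi|+\varepsilon)\qquad\text{on }\Sp^2 .
\end{equation}
It follows that $|\db\psi^\varepsilon|/|\psi^\varepsilon|\le C\varrho$, independently of $\varepsilon$. This quotient tends to $|U|$ locally uniformly on $\C$ as $\varepsilon\to0$. Therefore $\E(\psi^\varepsilon)\to\W(f)$.

Apply the same construction to $\psi_0$. Near $\infty$, we have $\psi^t-\psi_0^t=O(|z|^{-2}+t|z|^{-1})$ for $t\in[0,\varepsilon]$. By \eqref{eq:lower}, $\psi_0^t(\psi^t)^{-1}=1+O(|z|^{-1})$ uniformly in $t$. This is a based homotopy from $s(f)$ to $\psi_0^\varepsilon(\psi^\varepsilon)^{-1}$. The single map $\psi_0^\varepsilon$ is null-homotopic relative to $\infty$, since $\pi_2(\Sp^3)=0$. So $\varphi:=\psi^\varepsilon(i\varepsilon)^{-1}$ has the required properties.

\textbf{Simple marked point.} The quaternionic inverse $f^{-1}=-f/|f|^2$ is a conformal immersion of $\C$ with spinor $\tilde\psi:=\psi f^{-1}$. With $\zeta=1/z$, we have $\psi=\zeta\mathbf j+O(|\zeta|^2)$ and $f=\zeta\mathbf k+O(|\zeta|^2)$. So $\tilde\psi$ is continuous and nowhere zero on $\Sp^2$, with $\tilde\psi(\infty)=(-i,0)$.

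It solves \eqref{eq:dirac} with a real potential $\tilde U$. The transformation rule for the mean curvature vector $\vec H$ under inversion gives
\[
4\tilde U^2\dd x\dd y=\frac14\Big|\vec H+4\frac{f^\perp}{|f|^2}\Big|^2\dd\mu .
\]
Since $|f^\perp|\le C|f|^2$, we obtain $|\tilde U|\le C\varrho$. The origin has exactly one preimage. Hence the monotonicity identity behind \eqref{eq:LY}, see \cite{Sim} and \cite[Appendix A]{KS}, reads
\[
\E(\tilde\psi)=\W(f)-4\pi .
\]

Now choose $r_0$ with $|\tilde\psi_1|\ge\frac12$ for $|z|\ge r_0$, take $\eta$ as before, and set
\[
\xi:=\theta\Big(\eta\,\frac{(\overline{\tilde\psi_2},\overline{\tilde\psi_1})}{|\tilde\psi|^2}+(1-\eta)\Big(0,\frac1{\tilde\psi_1}\Big)\Big).
\]
Then $\xi(\infty)=0$ and $|\db\xi|\le C\varrho$. As in \eqref{eq:positive}, $\tilde\psi+\varepsilon\xi$ satisfies \eqref{eq:diss} for small $\varepsilon>0$. As $\varepsilon\to0$, it converges uniformly to $\tilde\psi$, and its energy converges to $\E(\tilde\psi)$.

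It remains to identify the homotopy class. Put $\hat f:=f/|f|$ on $\C$. Since $\hat f$ is imaginary and $\hat f-\hat f_0\to0$ at $\infty$, the maps
\[
\psi_0(\hat f_0\cos t+\sin t)^{-1}(\hat f\cos t+\sin t)\psi^{-1},\qquad 0\le t\le\tfrac\pi2,
\]
form a based homotopy. Up to a positive factor, it joins $\tilde\psi_0\tilde\psi^{-1}$ to $\psi_0\psi^{-1}$. We conclude as in the general case.
\end{proof}

\subsection{The deformation}

\begin{proposition}\label{prop:deform}
Let $\varphi$ be a dissipative family. There are maps $\varphi^t_\kappa\in W^{1,4}(\Sp^2;\C^2)$, $t\in[0,1]$, with
\[
\varphi^0\equiv(1,0),\qquad\varphi^1=\varphi,\qquad\varphi^t(\infty)=(1,0),
\]
such that $\varphi^t_\kappa(z)$ is continuous on $K\times[0,1]\times\Sp^2$, its derivative $\db\varphi^t_\kappa(z)$ is continuous on $K\times[0,1]\times\C$, and
\begin{equation}\label{eq:decay}
|\db\varphi^t|=t\,\frac{|\db\varphi|}{|\varphi|}\,|\varphi^t| .
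\end{equation}
In particular, $\E(\varphi^t)=t^2\E(\varphi)$.
\end{proposition}

\begin{proof}
For $\chi=(u,v)\colon\C\to\C^2$ put $D\chi:=(-\partial v,\db u)$. With $\langle a,b\rangle:=b^*a$, one has
\begin{equation}\label{eq:flux}
\im\langle D\chi,\chi\rangle=\im\db(u\bar v).
\end{equation}
Let $\chi^1:=(\varphi_1,\bar\varphi_2)$ and define
\[
e:=\frac{\chi^1}{|\chi^1|},\qquad g:=\frac{D\chi^1}{|\chi^1|},\qquad\gamma:=\langle g,e\rangle,\qquad V:=ge^*+eg^*-\bar\gamma\,\mathrm{Id}.
\]
In a unitary basis $(e,e')$ with $g=\gamma e+\beta e'$, the matrix of $V$ is $\left(\begin{smallmatrix}\gamma&\bar\beta\\\beta&-\bar\gamma\end{smallmatrix}\right)$. Hence
\begin{equation}\label{eq:V}
D\chi^1=V\chi^1,\qquad V^*V=|g|^2\,\mathrm{Id},\qquad\frac{V-V^*}{2i}=(\im\gamma)\,\mathrm{Id}.
\end{equation}
By \eqref{eq:diss} and \eqref{eq:flux}, we have $\im\gamma>0$ and $|g|=|\db\varphi|/|\varphi|\le C\varrho$. The function $i\im\gamma$ is the imaginary spontaneous curvature mentioned in the introduction.

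The Cauchy transform
\[
\mathcal T(a,b):=\Big(\frac1{\pi z}*b,\ -\frac1{\pi\bar z}*a\Big)
\]
is a right inverse of $D$. If $|h|\le\varrho$, then $\mathcal Th$ obeys a uniform H\"older bound and
\begin{equation}\label{eq:cauchy}
|\mathcal Th(z)|\le C\,\frac{\log(2+|z|)}{1+|z|}.
\end{equation}
Thus $\mathcal TV$ is a compact operator on $C^0(\Sp^2;\C^2)$. It depends continuously on $\kappa$ in the operator norm, because $V$ does so in $L^{3/2}\cap L^3$.

We claim that $\mathrm{Id}-t\mathcal TV$ is injective for $t\in[0,1]$. This is clear for $t=0$. Let $t>0$ and $\chi=(u,v)=t\mathcal T(V\chi)$. Then $D\chi=tV\chi$. By \eqref{eq:flux}, \eqref{eq:V}, and Stokes' theorem,
\[
t\int_{|z|<r}(\im\gamma)|\chi|^2\dd x\dd y=\im\frac1{2i}\oint_{|z|=r}u\bar v\dd z .
\]
By \eqref{eq:cauchy}, the right hand side tends to zero as $r\to\infty$. Hence $\chi=0$.

By the Fredholm alternative,
\[
\chi^t=(u^t,v^t):=(\mathrm{Id}-t\mathcal TV)^{-1}(1,0)
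\]
is well defined and continuous in $(\kappa,t)$. For $t=1$ it agrees with the original $\chi^1$, by \eqref{eq:V} and Liouville's theorem. Set $\varphi^t:=(u^t,\overline{v^t})$. The equation $D\chi^t=tV\chi^t$ and \eqref{eq:V} give \eqref{eq:decay} and the continuity of $\db\varphi^t$. The form $\db\varphi^t\dd\bar z$ is bounded in the round metric, so $\varphi^t\in W^{1,4}(\Sp^2)$. Finally, $\varphi^t$ has finitely many zeros by Lemma~\ref{lem:mult}, and the formula for the energy follows from \eqref{eq:decay}.
\end{proof}

\section{Topological control below the energy threshold}\label{sec:top}

\subsection{A finite dimensional model}
Let $\Q$ be the space of submodules $\Lambda\subset\C[z]^2$ of codimension $N$, whose elements we write as rows. Equivalently, $\Q$ is the space of triples $(M,b_1,b_2)\in\C^{N\times N}\times\C^N\times\C^N$ such that $b_1,b_2$ generate $\C^N$ over $\C[M]$, modulo the free and proper action of $\mathrm{GL}_N(\C)$. It is a complex manifold of dimension $2N$.

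The modules $\Lambda$ form a locally free subsheaf of $\mathcal O^2$ on $\Q\times\Sp^2$, which equals $\mathcal O^2$ near $\Q\times\{\infty\}$. Its dual $\mathcal V$ is a bundle of rank two and degree $N$. The two coordinate projections define sections $v_1,v_2$ of $\mathcal V$, which form a frame at $\infty$.

\begin{lemma}\label{lem:cells}
The space $\Q$ has the homotopy type of a CW complex of dimension $2N$. The subset $\Q_0$ on which $v_1$ has no zero is contractible.
\end{lemma}

\begin{proof}
Each $\Lambda$ has a unique basis $(P',Q)$, $(0,P)$ with $P,P'$ monic, $\deg P+\deg P'=N$, and $\deg Q<\deg P$. Let $\Q_l$ be the set where $\deg P'=l$. Then $\Q_l\cong\C^{2N-l}$. The section $v_1$ has no zero exactly when $P'=1$, so the notation $\Q_0$ is consistent.

The degree of $P$ is the dimension of $\C[M]b_2$, which is lower semicontinuous. Hence $\Q_0\cup\dots\cup\Q_l$ is open, and it contains $\Q_l$ as a closed contractible submanifold of real codimension $2l$. By the tubular neighborhood theorem, adding $\Q_l$ amounts to attaching one cell of dimension $2l$, up to homotopy.
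\end{proof}

\subsection{From zeros to bundles}

\begin{proposition}\label{prop:top}
Let $\varphi^t$ be as in Proposition~\ref{prop:deform}. Suppose that each $\varphi^t_\kappa$ has at most $N$ zeros, counted with multiplicity. Then the adjoint of $[\varphi]$ is homotopic to a map into $J_N$.
\end{proposition}

\begin{proof}
Write $\tau=(\kappa,t)$. On a fixed neighborhood of $\infty$, all $\varphi^t_\kappa$ are within $\frac12$ of $(1,0)$. Using a cutoff function there, we may assume that they equal $(1,0)$ near $\infty$. This preserves the zeros, the homotopy class of $[\varphi]$, and a bound $|\db\varphi^t|\le C|\varphi^t|$.

Define $\Gamma_\tau$ from $\varphi_\kappa^t$ as in the proof of Lemma~\ref{lem:mult}. These matrix functions are uniformly bounded and supported in a fixed compact set. The zero sets are finite, so dominated convergence shows that $\tau\mapsto\Gamma_\tau$ is continuous in $L^4$.

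\textbf{The bundles.} Let $E\to\Sp^2$ be the bundle of degree $N$ that is trivial over $\C$ and has the frame $(1,0),(0,z^N)$ near $\infty$. Let $E_\tau$ denote $E$ with the holomorphic structure $\db-\Gamma_\tau$. Then $s_1:=\varphi^t_\kappa$ is a holomorphic section of $E_\tau$ with $m\le N$ zeros. It spans a line subbundle of degree $m$, so there is an exact sequence
\[
0\to\mathcal O(m)\to E_\tau\to\mathcal O(N-m)\to0 .
\]
Both degrees are nonnegative. Therefore $H^1(E_\tau\otimes\mathcal O(-1))=0$.

This means that $\db-\Gamma_\tau$ maps the $W^{1,4}$-sections vanishing at $\infty$ onto the $E$-valued $(0,1)$-forms of class $L^4$. A continuous family of surjective Fredholm operators has a continuous right inverse. Hence we can choose holomorphic sections $s_2$ of $E_\tau$, continuously in $\tau$, that equal the second frame vector at $\infty$.

\textbf{The map to $\Q$.} The section $s_1\wedge s_2$ of $\det E_\tau$ has exactly $N$ zeros, all in $\C$. Locally write $(s_1,s_2)=GB$, with $G$ as in \eqref{eq:frame} and $B$ a holomorphic matrix. Let $h(\tau)\subset\C[z]^2$ consist of the rows $a$ for which $aB^{-1}$ is everywhere holomorphic. This does not depend on the choice of $G$, and $h(\tau)\in\Q$.

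Membership in $h(\tau)$ is expressed by the vanishing of the integrals $\oint z^laB^{-1}\dd z$, $0\le l<N$, over small circles around the zeros of $\det B$. These linear conditions have constant rank $N$ and are continuous in $\tau$. So $h\colon K\times[0,1]\to\Q$ is continuous.

By construction, $h(\tau)$ describes the image of the sheaf map $(s_1,s_2)\colon E_\tau^*\to\mathcal O^2$. Thus
\begin{equation}\label{eq:pull}
(h\times\mathrm{id})^*(\mathcal V,v_1,v_2)\cong(E,s_1,s_2)\qquad\text{over }K\times[0,1]\times\Sp^2 .
\end{equation}
For $t\in\{0,1\}$ the section $s_1$ has no zeros, so $h$ takes values in the contractible set $\Q_0$. Attach a cone over $K$ at each end of $K\times[0,1]$, and map both cones into $\Q_0$. This extends $h$ to a map $SK\to\Q$.

\textbf{Identification of the class.} Bundles of rank two and degree $N$ on $\Sp^2$ that are framed at $\infty$ have the gauge group $\Omega^2\mathrm U(2)\simeq\Omega^2\Sp^3$. Its classifying space is $\Omega\Sp^3$. Let $c\colon\Q\to\Omega\Sp^3$ classify $\mathcal V$. We compute the clutching function of the bundle classified by $c\circ h$.

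Over each cone, $v_1$ has no zeros and splits off a trivial line bundle. The quotient is a framed line bundle of degree $N$. It is isomorphic to $\mathcal O(N)$, uniquely up to homotopy, because $\Omega^2\Sp^1$ is contractible. So over each cone we obtain an isomorphism with $E$ that takes $v_1$ to $(1,0)$.

At $t=0$ this agrees with \eqref{eq:pull} up to homotopy. At $t=1$ it differs from \eqref{eq:pull}, up to homotopy, by the $\mathrm{SU}(2)$-valued map with first column $\varphi/|\varphi|$. Hence $c\circ h$ is the adjoint of $[\varphi]$, up to a reflection of $SK$. By Lemma~\ref{lem:cells} and cellular approximation, $c$ is homotopic to a map into $J_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Under either assumption, Lemma~\ref{lem:open} gives a dissipative family with $[\varphi]\simeq(s\circ f)^{-1}$ and $\E(\varphi)<4\pi(N+1)$. This bound persists along the deformation of Proposition~\ref{prop:deform}. By Lemma~\ref{lem:mult}, every $\varphi_\kappa^t$ has at most $N$ zeros, so Proposition~\ref{prop:top} applies. Passing to the inverse only reflects $SK$.
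\end{proof}

\section{Construction of competitors}\label{sec:upper}

\subsection{Resolving branch points}
For $(P,Q)\in\Rat_n$, let $X_{P,Q}\colon\C\to\R^3$ be the immersion with spinor $(P,Q)$ and $X_{P,Q}(0)=0$. It is minimal, since $U=0$. By \eqref{eq:weier}, it differs from
\[
Y(z):=\frac{\bar z^{2n+1}}{2n+1}\,\mathbf k
\]
by a polynomial in $x,y$ of degree at most $2n$. Define
\[
r_n\colon\Rat_n\to\Omega^2\SO,\qquad r_n(P,Q):=\Phi_{X_{z^n,1}}^{-1}\Phi_{X_{P,Q}} .
\]

The Gauss map of $X_{P,Q}$ is $Q/P$, in a fixed stereographic coordinate. After conjugation by the fixed map $\Phi_{X_{z^n,1}}$, the rotation field $r_n(P,Q)$ therefore carries $1/z^n$ to $Q/P$. Applying rotation fields to $1/z^n$ defines a fibration $\Omega^2\SO\to\Omega_n^2\Sp^2$ with contractible fiber $\Omega^2\Sp^1$. Hence the statements in (T2) hold for $r_n$. In particular, the loop
\[
\lambda(b):=r_1(z,b),\qquad b\in\Sp^1,
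\]
generates $\pi_1(\Omega^2\Sp^3)$.

\begin{lemma}\label{lem:glue}
Let $F_\kappa\colon\Sp^2\to\Sp^2$, $\kappa\in K$, be a family of rational maps of degree $d$ whose critical points lie in $\C$ and have local degree $2n+1$. Suppose that each critical point $w$ carries a label $(P_w,Q_w)\in\Rat_n$, depending continuously on $\kappa$. Define $g\colon K\to\Omega^2\Sp^3$ by inserting $r_n(P_w,Q_w)$ into a small disk about each $w$.

Then for every $\varepsilon>0$ there are families $f,f'\colon K\to\I^*$ with energy less than $4\pi d+\varepsilon$ such that
\[
s\circ f\simeq(s\circ f')\cdot g .
\]
If $F_\kappa$ is independent of $\kappa$, then so is $f'_\kappa$.
\end{lemma}

\begin{proof}
The branched immersion $f_0\circ F$ has energy $4\pi d$. Multiply its position vector relative to the center of $f_0$ by $1+\beta$. Here $\beta\ge0$ is smooth, is supported near $\infty$ and away from all critical points, and has its only maximum at $\infty$. If $\beta$ is small in $C^2$, the resulting map $h$ has energy less than $4\pi d+\varepsilon/2$.

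At a critical point $w$,
\[
h(z)=h(w)+LY(z-w)+O(|z-w|^{2n+2}),
\]
where $L$ is a positive multiple of a rotation. The matrix $L$ is uniquely determined and continuous in $\kappa$. For $|z-w|\le\delta$, replace $h$ by
\[
h(w)+\delta^{2(2n+1)}LX_{P_w,Q_w}\Big(\frac{z-w}{\delta^2}\Big).
\]
On $\delta\le|z-w|\le2\delta$, interpolate between this map and $h$ with a fixed cutoff function of $|z-w|/\delta$. This defines $f$. Define $f'$ in the same way with all labels equal to $(z^n,1)$.

Substitute $z=w+\delta\zeta$, subtract $h(w)$, and divide by $\delta^{2n+1}$. As $\delta\to0$, both interpolated maps converge in $C^2(\{1\le|\zeta|\le2\})$ to the planar immersion $LY$, uniformly on $K$. So $f$ and $f'$ are immersions for small $\delta$, and the energy on the annuli tends to zero. The inserted pieces are minimal. This proves the energy bound. For small $\delta$, the distance from the center of $f_0$ is maximal only at $\infty$, so $f,f'\in\I^*$.

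Finally, $\Phi_{f'}^{-1}\Phi_f$ equals $r_n(P_w,Q_w)\big((z-w)/\delta^2\big)$ on the inner disks, since $L$ cancels. It is uniformly close to the identity on the annuli, and equal to the identity elsewhere. The claim follows from \eqref{eq:cocycle}.
\end{proof}

\subsection{Covers of optimal degree}

\begin{lemma}\label{lem:covers}
Let $q\ge2$ be a power of a prime $p$. There are a family $\pi\colon K\to T_q$ with $\pi^*\Theta^*\sigma_q\ne0$ and a family $F_\kappa$ of rational maps of degree $q+1$ such that the critical points of $F_\kappa$ are exactly the points of $\pi(\kappa)$, each with local degree three.
\end{lemma}

\begin{proof}
Let $\mathrm{Gr}$ be the Grassmannian of two-dimensional spaces of polynomials of degree at most $q+1$. It has complex dimension $2q$. For $w\in\C$, let $\Sigma(w)\subset\mathrm{Gr}$ consist of the spaces that contain a nonzero multiple of $(z-w)^3$. This is a special Schubert variety of codimension two. Define
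\[
\widetilde T:=\{(\mathbf w,\Pi)\in T_q\times\mathrm{Gr}\mid\Pi\in\Sigma(w)\text{ for each of the $q$ points $w$ of }\mathbf w\},
\]
and let $\pi\colon\widetilde T\to T_q$ be the projection.

\textbf{The rational maps.} The Wronskian of $\Pi$ is a nonzero polynomial of degree at most $2q$. If the elements of $\Pi$ have vanishing orders $a_0<a_1$ at a point of $\Sp^2$, the Wronskian vanishes there to order $a_0+a_1-1$. These orders add up to $2q$.

For $(\mathbf w,\Pi)\in\widetilde T$ we have $a_1\ge3$ at $q$ points. Hence $(a_0,a_1)=(0,3)$ at these points, and $(a_0,a_1)=(0,1)$ everywhere else, including $\infty$. Thus $\Pi$ has a unique basis
\[
A=z^{q+1}+O(z^{q-1}),\qquad B=z^q+O(z^{q-1}).
\]
The polynomials $A,B$ are coprime. The quotient $F:=A/B$ has the required critical points and depends continuously on $(\mathbf w,\Pi)$.

\textbf{Their number.} The Wronski map $\mathrm{Gr}\to\mathbb{CP}^{2q}$ is a linear projection of the Pl\"ucker embedding without base points, so it is finite. The Wronskian is constant on each fiber of $\pi$. Thus the fibers are finite and the $q$ Schubert varieties intersect properly, as in \cite{EH}. Their intersection cycle is symmetric in the $q$ points. It defines a class
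\[
c\in H^{4q}\big(T_q\times\mathrm{Gr},\,(T_q\times\mathrm{Gr})\setminus\widetilde T\big)
\]
whose integral over the fiber $\mathrm{Gr}$ is the intersection number $d_q:=[\Sigma(w)]^q$.

By Pieri's rule, $d_q$ is the multiplicity of the trivial representation of $\mathrm{SL}_2(\C)$ in $(\mathrm{Sym}^2\C^2)^{\otimes q}$. This is the coefficient of $x^0$ minus the coefficient of $x^1$ in $(x+1+x^{-1})^q$. Since
\[
(x+1+x^{-1})^q\equiv x^q+1+x^{-q}\pmod p,
\]
we find $d_q\equiv1\pmod p$.

\textbf{Conclusion.} Suppose that $a\in H^*(T_q;\F_p)$ satisfies $\pi^*a=0$. The set $\widetilde T$ is semialgebraic, hence a deformation retract of a neighborhood. So the pullback of $a$ to $T_q\times\mathrm{Gr}$ vanishes near $\widetilde T$, and its product with $c$ is zero. Integration over $\mathrm{Gr}$ gives $d_qa=0$, that is, $a=0$.

By (T3), it follows that $\pi^*\Theta^*\sigma_q\ne0$. This class pairs nontrivially with some cycle, and we let $K\subset\widetilde T$ be a compact polyhedron containing that cycle.
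\end{proof}

\section{Min-max values of cohomology and homotopy classes}

\begin{proof}[Proof of Theorem~\ref{thm:cohomology}]
Let $f$ be a family with $\max\W(f)<4\pi q$, or a family in $\I^*$ with $\max\W(f)<4\pi(q+1)$. By Theorem~\ref{thm:factor}, the adjoint of $s\circ f$ factors through $J_{q-1}$ up to homotopy. Since $H^{2q}(J_{q-1};\F_p)=0$, we obtain $(s\circ f)^*\sigma_q=0$. This proves $\omega(\sigma_q)\ge4\pi q$ and $\omega^*(\sigma_q)\ge4\pi(q+1)$.

For the upper bound, apply Lemma~\ref{lem:glue} with $n=1$ and $d=q+1$ to the covers of Lemma~\ref{lem:covers}. Give a point with label $b\in\Sp^1$ the label $(z,b)\in\Rat_1$, so that $g\simeq\Theta\circ\pi$. We obtain families $f,f'$ in $\I^*$ with energy less than $4\pi(q+1)+\varepsilon$. A cohomology suspension is additive under concatenation of loops. Hence
\[
(s\circ f)^*\sigma_q-(s\circ f')^*\sigma_q=\pi^*\Theta^*\sigma_q\ne0 .
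\]
At least one of the two families is therefore admissible, and $\omega(\sigma_q)\le\omega^*(\sigma_q)\le4\pi(q+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homotopy}]
We first show that
\begin{equation}\label{eq:rat}
\bar\alpha\in(r_n)_*\pi_k(\Rat_n)\quad\Longrightarrow\quad\omega(\alpha)\le4\pi(2n+1).
\end{equation}
Apply Lemma~\ref{lem:glue} to the fixed map $F(z)=\big(z/(z-1)\big)^{2n+1}$. Label the critical point $0$ by a map $\Sp^k\to\Rat_n$ that lifts $\bar\alpha$, and label the critical point $1$ by $(z^n,1)$. As $f'$ is constant, $s\circ f$ represents $\bar\alpha$. Composing $f$ with a suitable map $\Sp^k\to\SO$ corrects the first component in \eqref{eq:smale} without changing $s$ or $\W$. This proves \eqref{eq:rat}. Statement (i) follows from (T2) with $n=k$.

\textbf{Proof of (ii).} Here $k\ge2$, since $\pi_3(\Sp^3)$ is torsion free. Suppose that $\omega(\alpha)<4\pi(p-1)$, and put $N:=p-2\ge1$. By Theorem~\ref{thm:factor}, $\bar\alpha$ lies in the image of $\pi_{k+1}(J_N)\to\pi_{k+1}(\Omega\Sp^3)$.

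Since $N<p$, (T1) gives $H^*(J_N;\Z_{(p)})=\Z_{(p)}[x]/(x^{N+1})$, where $x$ generates $H^2(J_N;\Z)$. Let $\widetilde J\to J_N$ be the circle bundle with Euler class $x$. Then $\widetilde J$ is simply connected and $\pi_{k+1}(\widetilde J)=\pi_{k+1}(J_N)$. By the Gysin sequence, $\widetilde J$ is $p$-locally equivalent to $\Sp^{2N+1}$.

After localization at $p$, the map $\widetilde J\to\Omega\Sp^3$ is thus an element of $\pi_{2p-2}(\Sp^3)_{(p)}$. This group vanishes by (T1). So $\bar\alpha$ is $p$-locally zero, contradicting the assumption on its order.

\textbf{Proof of (iii).} We have $4\pi(p-1)=2\pi k$ and $2p+1=k+3$. By (ii) and \eqref{eq:rat}, it suffices to show that the image of $(r_p)_*$ contains the $p$-primary part $\Z/p$ of $\pi_{2p}(\Sp^3)$.

The resultant is homogeneous of degree $p$ in $Q$. It therefore defines a fiber bundle $\Rat_p\to\C\setminus\{0\}$ whose monodromy $\tau$ satisfies $\tau^p=\mathrm{id}$. The fiber $M$ is an algebraic variety, so its homology is finitely generated, and it is simply connected by (T2).

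Use coefficients in $\F_p$. The operator $\tau_*-1$ on $H_m(M)$ is nilpotent, because $(\tau_*-1)^p=0$. By the Wang sequence, its cokernel injects into $H_m(\Rat_p)$. Hence (T2) gives $H_m(M)=0$ for $1\le m\le2p-3$. The same sequence now shows that $H_{2p-2}(M)\to H_{2p-2}(\Rat_p)$ is onto.

By Serre's form of the Hurewicz theorem \cite{Ser}, the map $\pi_{2p-2}(M)\to H_{2p-2}(M)$ is onto as well. So some class in $(r_p)_*\pi_{2p-2}(\Rat_p)$ has nonzero Hurewicz image in $H_{2p-2}(\Omega^2\Sp^3;\F_p)$. Its order is divisible by $p$, and its multiples include all elements of order $p$.
\end{proof}

\begin{thebibliography}{CCMM}
\bibitem[Bry]{Bry} R.~Bryant, A duality theorem for Willmore surfaces, \emph{J. Differential Geom.} 20 (1984), 23--53.
\bibitem[CCMM]{CCMM} F.~Cohen, R.~Cohen, B.~Mann, R.~J.~Milgram, The topology of rational functions and divisors of surfaces, \emph{Acta Math.} 166 (1991), 163--221.
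\bibitem[CLM]{CLM} F.~Cohen, T.~Lada, J.~P.~May, \emph{The homology of iterated loop spaces}, Lecture Notes in Math. 533, Springer, 1976.
\bibitem[EE]{EE} C.~Earle, J.~Eells, A fibre bundle description of Teichm\"uller theory, \emph{J. Differential Geom.} 3 (1969), 19--43.
\bibitem[EH]{EH} D.~Eisenbud, J.~Harris, Divisors on general curves and cuspidal rational curves, \emph{Invent. Math.} 74 (1983), 371--418.
\bibitem[FLPP]{FLPP} D.~Ferus, K.~Leschke, F.~Pedit, U.~Pinkall, Quaternionic holomorphic geometry: Pl\"ucker formula, Dirac eigenvalue estimates and energy estimates of harmonic 2-tori, \emph{Invent. Math.} 146 (2001), 507--593.
\bibitem[Hel]{Hel} U.~Helmke, Topology of the moduli space for reachable linear dynamical systems: the complex case, \emph{Math. Systems Theory} 19 (1986).
\bibitem[Hir]{Hir} M.~Hirsch, Immersions of manifolds, \emph{Trans. Amer. Math. Soc.} 93 (1959), 242--276.
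\bibitem[HKM]{HKM} J.~Hirsch, R.~Kusner, E.~M\"ader-Baumdicker, Geometry of complete minimal surfaces at infinity and the Willmore index of their inversions, \emph{Calc. Var. Partial Differential Equations} 63 (2024).
\bibitem[Jam]{Jam} I.~M.~James, Reduced product spaces, \emph{Ann. of Math.} 62 (1955), 170--197.
\bibitem[KS]{KS} E.~Kuwert, R.~Sch\"atzle, Removability of point singularities of Willmore surfaces, \emph{Ann. of Math.} 160 (2004), 315--357.
\bibitem[LY]{LY} P.~Li, S.-T.~Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, \emph{Invent. Math.} 69 (1982), 269--291.
\bibitem[Mar]{Mar} N.~Marque, Minimal bubbling for Willmore surfaces, \emph{Int. Math. Res. Not.} (2021).
\bibitem[MB]{MB} N.~Max, T.~Banchoff, Every sphere eversion has a quadruple point, in \emph{Contributions to analysis and geometry}, Johns Hopkins Univ. Press, 1981.
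\bibitem[MBS]{MBS} E.~M\"ader-Baumdicker, J.~Seidel, The Willmore energy landscape of spheres and avoidable singularities of the Willmore flow, arXiv:2506.23359.
\bibitem[Mit]{Mit} S.~Mitchell, A filtration of the loops on $SU(n)$ by Schubert varieties, \emph{Math. Z.} 193 (1986), 347--362.
\bibitem[Riv]{Riv} T.~Rivi\`ere, Willmore minmax surfaces and the cost of the sphere eversion, \emph{J. Eur. Math. Soc.} 23 (2021), 349--423. Problems are numbered as in arXiv:1512.08918.
\bibitem[RS]{RS} F.~Rupp, C.~Scharrer, Li--Yau inequalities for the Helfrich functional and applications, \emph{Calc. Var. Partial Differential Equations} 62 (2023), Paper No.~45.
\bibitem[RSS]{RSS} F.~Rupp, C.~Scharrer, M.~Schlierf, Gradient flow dynamics for cell membranes in the Canham--Helfrich model, arXiv preprint, 2024.
\bibitem[Seg]{Seg} G.~Segal, The topology of spaces of rational functions, \emph{Acta Math.} 143 (1979), 39--72.
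\bibitem[Ser]{Ser} J.-P.~Serre, Groupes d'homotopie et classes de groupes ab\'eliens, \emph{Ann. of Math.} 58 (1953), 258--294.
\bibitem[Sim]{Sim} L.~Simon, Existence of surfaces minimizing the Willmore functional, \emph{Comm. Anal. Geom.} 1 (1993), 281--326.
\bibitem[Sma]{Sma} S.~Smale, A classification of immersions of the two-sphere, \emph{Trans. Amer. Math. Soc.} 90 (1959), 281--290.
\bibitem[Tai]{Tai} I.~Taimanov, The Weierstrass representation of spheres in $\R^3$, the Willmore numbers, and soliton spheres, arXiv:math/9801022.
\end{thebibliography}

\end{document}
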